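\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\X}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\te}{\widetilde e}
\newcommand{\tf}{\widetilde f}
\newcommand{\U}{\mathbf U}
\newcommand{\tP}{\mathtt P}
\newcommand{\tQ}{\mathtt Q}

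\begin{document}
\title{Combinatorial Howe duality of orthogonal and orthosymplectic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an RSK correspondence for the Howe dual pairs $(\g,G)$ in which $G$ is an orthogonal, pin, spin or symplectic group, or the supergroup ${\rm OSp}_{1|2\ell}$, and $\g$ is attached to an arbitrary $\mathbb Z_2$-graded alphabet. The $P$-tableau lies in a spinor model and is given by one sorting formula, made of slides of type $A$. This provides the orthogonal correspondence proposed by Heo and Kwon. For the symplectic group we recover their bijection, and we show that its $Q$-tableau is computed by Berele insertion.
\end{abstract}
\maketitle

\section{Introduction}

The RSK correspondence turns the $({\rm GL}_m,{\rm GL}_n)$ Howe duality into a bijection between matrices and pairs of tableaux. Heo and Kwon \cite[Theorem 7.7]{HK} found its counterpart for the pairs $(\g,{\rm Sp}_{2\ell})$, where $\g$ is a Lie (super)algebra depending on a graded alphabet. Their $P$-tableau belongs to Kwon's spinor model \cite{K15,K16}, and their $Q$-tableau is a King tableau. They proposed the orthogonal case, with the spinor models of types $B$ and $D$, as an open problem. Their construction rests on Sheats' jeu de taquin for Kashiwara--Nakashima tableaux, and they noted that a type $D$ version was missing.

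In this paper we construct the correspondence for all of the following $G$ at once, without using Kashiwara--Nakashima tableaux:
\[
\begin{array}{c|cccc}
\text{type}&B&C&C^\bullet&D\\ \hline
G&{\rm Pin}_{2\ell},\ {\rm Spin}_{2\ell+1}&{\rm Sp}_{2\ell}&{\rm OSp}_{1|2\ell}&{\rm O}_N\\
V&\C^N&\C^{2\ell}&\C^{2\ell|1}&\C^N
\end{array}
\]
Here $N$ is the total dimension of $V$, $\ell=\lfloor N/2\rfloor$, and ${\rm OSp}_{1|2\ell}$ is taken connected. Let $\A=\A_0\sqcup\A_1$ be a $\mathbb Z_2$-graded linearly ordered set. Let $\mathscr F_\A$ be the super exterior algebra of $\C^\A\otimes V$, tensored in type $B$ with the spin module of dimension $2^\ell$. Then
\begin{equation}\label{eq:howe}
\mathscr F_\A\cong\bigoplus_{\la\in\mathcal P(G)}M_\A(\la)\otimes V_G(\la).
\end{equation}
The set $\mathcal P(G)$ consists of the partitions with $\la_1'+\la_2'\le N$ in type $D$, and with at most $\ell$ parts otherwise. The module $V_G(\la)$ is irreducible; in type $B$ its highest weight is $\la+(\frac12,\dots,\frac12)$. In types $B,C,D$ the nonzero multiplicity spaces $M_\A(\la)$ are irreducible modules over the dual partner $\g_\A$ \cite{Ha,Ho,Wa,CKW}.

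Our list contains every ${\rm OSp}_{M|2L}$ whose finite-dimensional modules are completely reducible. For $M\ge2$ and $L\ge1$ complete reducibility fails (cf.\ \cite{DH}), and we do not treat these supergroups.

Let $\mathbf F_\A$ be the set of tuples $\U=(U_N,\dots,U_1)$ of one-column $\A$-semistandard tableaux, except that $U_N$ is a one-row tableau in type $C^\bullet$. We define a subset $\mathbf T_\A(\la)\subset\mathbf F_\A$ by conditions on at most four consecutive members, and a set $\mathbf K(\la)$ of tableaux with letters $1,\dots,N$. Our main result is the following.

\begin{thm}\label{thm:main}
For every $G$ above and every $\A$, there is an explicit weight-preserving bijection
\begin{equation}\label{eq:main}
\mathbf F_\A\longrightarrow\bigsqcup_{\la\in\mathcal P(G)}\mathbf T_\A(\la)\times\mathbf K(\la),\qquad \U\longmapsto(\tP(\U),\tQ(\U)),
\end{equation}
with the following properties.
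\begin{enumerate}
\item We have
\begin{equation}\label{eq:P}
\tP=\R_\ell\,(\R_{\ell-1}\R_\ell)\cdots(\R_1\R_2\cdots\R_\ell),
\end{equation}
where $\R_i$ performs slides of type $A$ on $U_{2i+2},\dots,U_{2i-1}$ by a rule that does not depend on $\A$. Applying the $\R_i$ in any order, until none of them changes the tuple, also gives $\tP(\U)$.
\item The characters of $\mathbf T_\A(\la)$ and $\mathbf K(\la)$ are those of $M_\A(\la)$ and $V_G(\la)$.
\item In types $B,C,D$ the bijection commutes with the crystal operators of Section~\ref{subsec:crystal}, and a fixed sequence of slides identifies $\mathbf T_\A(\la)$ with the spinor model of \cite{K15,K16}.
\item In type $C$ it is the bijection of \cite{HK}, up to an explicit involution of $\mathbf F_\A$, and $\tQ$ is Berele insertion.
\end{enumerate}
\end{thm}

As a consequence we get a bijective proof of the Cauchy type identity for \eqref{eq:howe} in all ranks. Type $C^\bullet$ also yields a new spinor model and a restriction rule from $\mathfrak{gl}_{2\ell|1}$ to $\mathfrak{osp}_{1|2\ell}$.

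Insertion algorithms for the individual groups go back to Berele \cite{Be}, Proctor \cite{Pr} and Sundaram \cite{Su}; they do not involve the spinor model. The closest work, besides \cite{HK}, is that of Watanabe. Our type $D$ slides are his AI-crystal operators, which he used to obtain an RS correspondence and a branching rule for ${\rm SO}_N$ \cite{W1}. Our type $C$ contraction is one step of his column reduction, which he related to Berele insertion \cite{W2}. Our type $B$ slide chooses between a raising and a lowering operator, as do the operators of \cite{W0}. For the components of tensor powers of spin crystals see also \cite{Sv}, and for rewriting by adjacent columns in plactic monoids see \cite{CGM}.

From \cite{HK} we take the idea that a sliding made of type $A$ crystal operators is independent of $\A$. We combine it with an equivalence relation on words, generated by Knuth relations and by deletions at the left end. A check on three letters shows that the slides respect this relation. It therefore suffices to sort one tableau in each class, and there the slides act as a bubble sort on the first row.

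Section~\ref{sec:prel} fixes notation. Section~\ref{sec:contr} introduces $\mathbf K(\la)$ and the equivalence relation, and Section~\ref{sec:slide} the slides. In Section~\ref{sec:PQ} we define $\tP$ and $\tQ$ and prove the correspondence for words. Section~\ref{sec:RSK} completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notations}
The letters of $[N]=\{1<\dots<N\}$ have degree $0$, except that in type $C^\bullet$ the letter $N=2\ell+1$ has degree $1$ and is written $\infty$. The \emph{$i$th block} is $\{2i-1,2i\}$, for $1\le i\le\ell$. For a word $x$, let $m_j(x)$ be the number of letters $j$ in $x$, and let $x|_I$ be its subword with letters in $I$.

All tableaux are semistandard: rows and columns weakly increase, a letter of degree $0$ is not repeated in a column, and a letter of degree $1$ is not repeated in a row. We identify a tableau in $[N]$ with the word obtained by reading its columns from left to right, each from bottom to top. A \emph{column word} or \emph{row word} is the word of a tableau with at most one column or one row.

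We write $\equiv$ for Knuth equivalence. Each word $x$ is Knuth equivalent to a unique tableau ${\rm tab}(x)$, and $x\equiv y$ implies $x|_I\equiv y|_I$ for an interval $I$ (see \cite{Fu,BKK}).

\subsection{Crystal operators on words}
Let $j$ and $j+1$ have degree $0$. Match letters $j+1$ with later letters $j$, as opening and closing brackets. The unmatched letters form a word $j^{\ph_j(x)}(j+1)^{\ep_j(x)}$. The operator $\E_j$ changes the leftmost unmatched $j+1$ to $j$, and $\F_j$ changes the rightmost unmatched $j$ to $j+1$. With the index $j$ omitted,
\begin{equation}\label{eq:tensor}
\ep(uw)=\ep(w)+(\ep(u)-\ph(w))_+,\qquad \ph(uw)=\ph(u)+(\ph(w)-\ep(u))_+,
\end{equation}
where $k_+=\max(k,0)$.

In type $C^\bullet$, consider the last letter of $x$ that lies in $\{2\ell,\infty\}$. Then $\E_{2\ell}$ changes it from $\infty$ to $2\ell$, and $\F_{2\ell}$ from $2\ell$ to $\infty$. An operator that cannot act has the value $\mathbf 0$. We write $\X^{\max}$ for applying $\X$ as long as possible.

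We use the following standard facts \cite{Fu,BKK}.
\begin{enumerate}
\item[(A1)] $\E_j$ and $\F_j$ are mutually inverse partial maps and respect Knuth equivalence. They send a tableau to a tableau of the same shape. A factor that is a column word or a row word remains one.
\item[(A2)] If $x\equiv y$, and $y$ is obtained from $x$ by these operators, then $x=y$. (The operators preserve the Schensted recording tableau.)
\item[(A3)] If $T$ is a tableau and $\E_jT=\mathbf 0$, then $j+1$ does not occur in the first row of $T$.
\end{enumerate}

\subsection{Crystal and RSK correspondence}
Let $\U\in\mathbf F_\A$ and $a\in\A$. Let $w_a$ be the word that contains $j$ as often as $a$ occurs in $U_j$, arranged as a column word if $a\in\A_0$ and as a row word if $a\in\A_1$. Let $w(\U)$ be the product of the $w_a$ in increasing order of $a$.

The word $w(\U)$ and the lengths of the $w_a$ determine $\U$. By (A1), $\E_j$ and $\F_j$ therefore act on $\mathbf F_\A$, and they preserve the content in $\A$. On two columns $(U_{j+1},U_j)$ they are the jeu de taquin slides of \cite[Section 2.2]{HK}.

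In types $B,C,D$ the RSK correspondence of type $A$ is a bijection
\begin{equation}\label{eq:RSKA}
\mathbf F_\A\longrightarrow\bigsqcup_\mu SST_\A(\mu')\times SST_{[N]}(\mu).
\end{equation}
Its second component is ${\rm tab}(w(\U))$, and $\E_j,\F_j$ act only on that component \cite[Lemma 2.5]{HK}.

\section{Tableaux for $G$ and contraction}\label{sec:contr}

\subsection{Contraction}
A \emph{head} $h$ is a column word in types $B,C,C^\bullet$. In type $D$ it is a pair of column words $(u,u')$, read as $uu'$. Its \emph{signature} is the following sequence of signs.
\begin{itemize}
\item[$B$:] For $j=1,\dots,N$, write $+$ if $j$ is absent from $h$, and $-$ if it is present.
\item[$D$:] For $j=1,\dots,N$, write $+$ if $j$ is in neither of $u,u'$, and $-$ if it is in both.
\item[$C$:] For $i=1,\dots,\ell$, write $+$ if $h$ contains no letter of the $i$th block, and $-$ if it contains both.
\item[$C^\bullet$:] Proceed as in type $C$. Then write one $-$ for each $\infty$ in $h$, followed by infinitely many $+$, each standing for one more $\infty$.
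\end{itemize}
Cancel adjacent pairs $+-$ as long as possible. Let $\te_0h$ be obtained by deleting the letters that give the rightmost remaining $-$. Let $\tf_0h$ be obtained by inserting the letters whose absence gives the leftmost remaining $+$. The value is $\mathbf 0$ if there is no such sign. These maps are mutually inverse, so they arrange the heads in \emph{$0$-strings}. In types $B,C,D$ they are the operators of \cite[Section 3.1]{K18}.

A \emph{marked word} $(h;w)$ is a word $hw$ with a chosen head $h$ as a prefix. The operators $\te_0,\tf_0$ act on its head. The operators $\E_j,\F_j$ act on $hw$ and keep the marking, by (A1). A \emph{contraction} replaces $hw$ by $(\te_0h)w$.

\begin{df}
Let $\approx$ be the equivalence relation on words generated by $\equiv$ and by contractions. By a \emph{class} we mean a class for $\approx$.
\end{df}

Let $I\subset[N]$ be an interval. In types $C,C^\bullet$ we require that it does not cut a block. We regard $I$ as an alphabet of the same type, or of type $C$ if the type is $C^\bullet$ and $\infty\notin I$. The signature of $h|_I$ is a consecutive piece of that of $h$. Hence $\te_0$ either leaves $h|_I$ unchanged or acts on it as the operator $\te_0$ of $I$. In particular,
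\begin{equation}\label{eq:restrict}
x\approx y\quad\Longrightarrow\quad x|_I\approx y|_I .
\end{equation}

Following \cite{W1}, put $d_j=\ep_j$ if $\ph_j$ is even, and $d_j=\ep_j+1$ if $\ph_j$ is odd.

\begin{lem}\label{lem:inv}
The following functions are constant on classes: all $\ep_j$ in type $B$; all $\ep_{2i-1}$ and $\ph_{2i-1}$ in types $C,C^\bullet$; all $d_j$ and all $m_j\bmod 2$ in type $D$.
\end{lem}
\begin{proof}
They are Knuth invariant, and by \eqref{eq:restrict} we may assume that the alphabet is $\{1,2\}$. The only nontrivial $0$-string is $\emptyset,1,21$ in type $B$, and $\emptyset,21$ in type $C$. In these types the claim follows from \eqref{eq:tensor}.

In type $D$ a contraction deletes two equal letters, so it preserves $m_j\bmod2$. The sixteen heads form the following $0$-strings:
\begin{equation}\label{eq:Dheads}
\begin{array}{ll}
d=0:&[(\emptyset,\emptyset),(1,1),(21,21)],\ \ [(2,1)],\ \ [(21,\emptyset)],\ \ [(\emptyset,21)];\\
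d=1:&[(2,\emptyset),(21,1)]\leftrightarrow[(1,\emptyset),(21,2)],\\
&[(\emptyset,2),(1,21)]\leftrightarrow[(\emptyset,1),(2,21)];\\
d=2:&[(2,2)]\leftrightarrow[(1,2)].
\end{array}
\end{equation}
(The arrows are used in Section~\ref{sec:slide}.) By \eqref{eq:tensor}, $d(hw)=\ep(w)+d(h)-\ph(w)$ if $d(h)>\ph(w)$. Otherwise $d(hw)$ is $\ep(w)$ or $\ep(w)+1$, according as $\ph(w)-d(h)$ is even or odd. Thus $d(hw)$ depends only on $d(h)$ and $w$.
\end{proof}

The \emph{degree of the $i$th block} is $a_i=\ep_{2i-1}$ in type $B$, $a_i=\ep_{2i-1}+\ph_{2i-1}$ in types $C,C^\bullet$, and $a_i=d_{2i-1}$ in type $D$. It is constant on classes.

\subsection{$G$-tableaux}
We mark a tableau by its first column, or by its first two columns in type $D$.

\begin{df}
A \emph{$G$-tableau} is a tableau $T$ with $\te_0T=\mathbf 0$. Explicitly:
\begin{itemize}
\item[$B$:] the entries of row $k$ are at least $2k$;
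\item[$C$:] the entries of row $k$ are at least $2k-1$;
\item[$C^\bullet$:] the entries of row $k$ are at least $2k-1$, and there are at most $\ell$ rows;
\item[$D$:] for each $j$, at most $j$ entries of the first two columns are $\le j$.
\end{itemize}
Let $\mathbf K(\la)$ be the set of $G$-tableaux of shape $\la$. Their shapes lie in $\mathcal P(G)$.
\end{df}

In types $C$, $C^\bullet$ and $D$ these are the tableaux of King \cite{Ki}, Sundaram \cite{Su} and Proctor \cite{Pr}, respectively.

For $\la\in\mathcal P(G)$ put $r=\min(\la_1',N-\la_1')$. Let $H_\la\in\mathbf K(\la)$ have its $k$th row filled with $2k$, for $k\le r$. If $\la_1'>r$, which happens only in type $D$, then the remaining rows are $N-2r$ single boxes, and we fill them with $2r+1,\dots,N$.

\begin{lem}\label{lem:H}
Every class contains a $G$-tableau. If $H_\la\approx H_\mu$, then $\la=\mu$.
\end{lem}
\begin{proof}
A shortest tableau in a class admits no contraction, so it is a $G$-tableau. We have $a_i(H_\la)=\la_i$ for $i\le r$, and $a_i(H_\la)=0$ for $i>r$. In type $D$, we have $\la_1'>r$ exactly when $2r<N$ and $m_N(H_\la)$ is odd. Now apply Lemma~\ref{lem:inv}.
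\end{proof}

\section{Sliding algorithm}\label{sec:slide}

\subsection{Slides}
For three consecutive letters $j,j+1,j+2$ of degree $0$, and a word $x$ with $\ep_{j+1}(x)>0$, put
\[
\cS_jx=\begin{cases}\E_{j+1}x&\text{if }\ep_j(\E_{j+1}x)>\ep_j(x),\\ \F_jx&\text{otherwise.}\end{cases}
\]
For two consecutive letters of degree $0$, put $\B_jx=\F_jx$ if $\ph_j(x)$ is odd, and $\B_jx=\E_jx$ if it is even. The map $\B_j$ is an involution of the set of words with $d_j>0$.

\begin{df}\label{df:slides}
The \emph{slides} are the following partial maps on words.
\begin{itemize}
\item[$B$:] The maps $\cS_j$, for $1\le j\le N-2$.
\item[$D$:] The maps $\B_j$, for $1\le j\le N-1$.
\item[$C$:] The maps $\F_{2i-1}$, for $i\le\ell$. Also, for $i<\ell$ and $p,q\ge0$, the map $\cS_{2i-1}^p\cS_{2i}^q$, restricted to the words with $\ph_{2i-1}=\ph_{2i+1}=0$ on which $q$, and then $p$, are the largest possible exponents.
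\item[$C^\bullet$:] The slides of type $C$, and the restriction $\cO$ of $\E_{2\ell}$ to the words with $\ph_{2\ell-1}=0$.
\end{itemize}
\end{df}

\begin{lem}\label{lem:S}
Let $x$ be a word in $1,2,3$ with $\ep_2(x)>0$. Let $s$ be the position of its leftmost unmatched $3$. Let $t$ be the position of its rightmost unmatched $1$, with $t=0$ if there is none. Then $\cS_1$ replaces the letter in position $k=\max(s,t)$ by $2$. It adds $(1,-1)$ to $(\ep_1,\ep_2)$, and it is injective.
\end{lem}
\begin{proof}
Read $x$ from the left, and call the pair $(p,q)=(\ep_1,\ep_2)$ of the current prefix the \emph{state}. The letters $3$, $2$, $1$ change the state to
\[
(p,q+1),\qquad(p+1,(q-1)_+),\qquad((p-1)_+,q),
\]
respectively. So $s$ is the last position where $q$ rises from $0$ to $1$, and $t$ is the last position where a $1$ is read while $p=0$. The operator $\E_2$ raises $p$ by one at position $s$. This gain persists if $t<s$, and it is lost by position $t$ if $t>s$. This proves the first assertion.

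The state just before position $k$ is $(p,0)$ if $k=s$, and is $(0,q)$ with $q>0$ if $k=t$. From position $k$ on, $x$ has $q\ge1$. After position $k$ it reads no $1$ while $p=0$. By induction, the states of $\cS_1x$ from position $k$ on are those of $x$ plus $(1,-1)$.

It follows that $k$ is the last position where $\cS_1x$ reads a $2$ in a state with $pq=0$. That state also tells which letter was replaced. So $\cS_1$ is injective.
\end{proof}

\subsection{Slides and contraction}
Call an injective partial map $\X$ on words \emph{compatible} if the following hold.
\begin{enumerate}
\item[(i)] Its domain is a union of Knuth classes, and on each of them $\X$ is a fixed product of operators $\E_j,\F_j$.
\item[(ii)] The set of marked words in its domain is stable under $\te_0$ and $\tf_0$, and on this set $\X$ commutes with $\te_0$ and $\tf_0$. Here $\X\mathbf 0=\mathbf 0$.
\end{enumerate}
Products and inverses of compatible maps are compatible. The domain of a compatible map is a union of classes, and each of them is mapped bijectively onto a class. A compatible map sends $G$-tableaux to $G$-tableaux of the same shape.

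\begin{prop}\label{prop:compatible}
Every slide is compatible.
\end{prop}
\begin{proof}
Injectivity and (i) follow from Lemma~\ref{lem:S} and (A1).

A slide reads and changes only the subword $x|_I$, for an interval $I$ as in \eqref{eq:restrict} with at most four letters. Suppose that (ii) holds for the alphabet $I$. Then the slide preserves the numbers of uncancelled $-$ and $+$ in the signature of $h|_I$. These numbers, together with the signs outside $I$, decide whether $\te_0$ and $\tf_0$ act inside $I$, and where they act if not. So (ii) holds for $[N]$. We may thus assume that $I$ is the whole alphabet.

\emph{Type $B$.} Consider $\cS_1$ on three letters. By Lemma~\ref{lem:S}, $\cS_1(hw)$ is undefined, or equals $hw'$, or equals $(\cS_1h)w$. The case that occurs, and the word $w'$, depend only on $w$ and on the state after $h$. The $0$-strings are
\[
[\emptyset,1,21,321],\qquad[2,32],\qquad[3,31],
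\]
with constant states $(0,0)$, $(1,0)$ and $(0,1)$. Since $\cS_1$ sends $3,31$ to $2,32$, condition (ii) holds.

\emph{Type $D$.} Consider $\B_1$ on two letters. By \eqref{eq:tensor}, or by \cite[Section 2.3]{W1}, we have $\B_1(hw)=(\B_1h)w$ if $d(h)>\ph(w)$. Otherwise $\B_1(hw)$ is $h\,\E_1w$ or $h\,\F_1w$, according as $\ph(w)-d(h)$ is even or odd. In \eqref{eq:Dheads}, $d$ is constant on each $0$-string, and $\B_1$ exchanges the strings joined by an arrow, term by term. This gives (ii).

\emph{Type $C$.} For $\F_1$ on two letters, the only nontrivial $0$-string is $[\emptyset,21]$. Both of its heads are fully matched, so (ii) holds.

Now take four letters. Let $Z$ be the set of words with $\ph_1=\ph_3=0$; it is a union of type $C$ classes. If $hw\in Z$, then $h$ cannot contain $2i-1$ without $2i$. So each block contributes $++$, $+-$ or $--$ to the type $B$ signature of $h$. Therefore
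\begin{equation}\label{eq:double}
\te_0^{\,C}=(\te_0^{\,B})^2,\qquad\tf_0^{\,C}=(\tf_0^{\,B})^2\qquad\text{on }Z.
\end{equation}
(This is an instance of the similarity of crystals \cite{Ka}.) By the type $B$ case, $\X=\cS_1^{\max}\cS_2^{\max}$ commutes with $\te_0^{\,B}$ and $\tf_0^{\,B}$, and its two exponents are constant on type $B$ classes. By \eqref{eq:double}, it remains to show that $\X Z\subset Z$.

We use induction on the length. It suffices to consider a tableau $T\in Z$. If $y=\te_0^{\,C}T\ne\mathbf 0$, then $\X y\in Z$ by induction, and
\[
\X T=(\tf_0^{\,B})^2\X y=\tf_0^{\,C}\X y\in Z .
\]
Otherwise $T$ has no uncancelled $-$ in type $B$, so $T$ and $\X T$ are $G$-tableaux of type $B$. By (A3), $\cS_2^{\max}$ clears the first row of the letter $4$, and then $\cS_1^{\max}$ clears it of the letter $3$. Hence $\X T$ has a first row of $2$'s, a second row of $4$'s, and no other row. So $\X T\in Z$.

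\emph{Type $C^\bullet$.} Consider $\cO$ on the letters $1,2,\infty$. The condition $\ph_1=0$ is stable under $\te_0$ and $\tf_0$, and we assume it. If $w$ contains $2$ or $\infty$, then $\E_2$ acts on $w$, or is undefined, regardless of $h$. Otherwise $\cO$ is defined exactly when $h=\infty^m$ with $m\ge1$, and it replaces $h$ by $\infty^{m-1}2$. The heads $\infty^m$ $(m\ge1)$ form a $0$-string, and so do the heads $\infty^{m-1}2$ $(m\ge1)$. This gives (ii).
\end{proof}

\section{$P$-tableaux and recording tableaux}\label{sec:PQ}

\subsection{The sorting operators}
For $1\le i\le\ell$, define a map $\N_i$ on words as follows. In type $B$ it is the identity. In types $C,C^\bullet$ it is $\F_{2i-1}^{\max}$. In type $D$ it applies $\B_{2i-1}$ if $d_{2i-1}>0$ and $m_{2i-1}$ is odd, and does nothing otherwise. Put $\N_{\ell+1}={\rm id}$. The $\N_i$ are commuting idempotents, and they preserve all block degrees.

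For $j+2>N$, put $\M_j={\rm id}$. For $j+2\le N$, define $\M_j$ as follows.
\begin{itemize}
\item In types $B,C,C^\bullet$, put $\M_j=\cS_j^{\max}$, except that $\M_{2\ell-1}=\cO^{\max}$ in type $C^\bullet$.
\item In type $D$, repeat the following step as long as $\B_{j+1}$ is defined: apply $\B_{j+1}$ if this increases $d_j$, and apply $\B_j$ otherwise.
\end{itemize}
Finally, put
\[
\R_i=\N_i\N_{i+1}\,\M_{2i-1}\M_{2i}\,\N_i\N_{i+1}\qquad(1\le i\le\ell),
\]
and define $\tP$ by \eqref{eq:P}. Products act from right to left.

\begin{lem}\label{lem:R}
The procedure defining $\M_j$ in type $D$ terminates. In every type, $\R_i$ agrees on each class with a fixed product of slides.
\end{lem}
\begin{proof}
For the first claim, Proposition~\ref{prop:compatible} and Lemmas~\ref{lem:inv} and~\ref{lem:H} reduce us to $j=1$ and to a $G$-tableau in the letters $1,2,3$. The operator $\B_2$ is undefined on the shapes $\emptyset$ and $(1^3)$. The other shapes are $(k)$ and $(k,1)$, with $k\ge1$.

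In each of these shapes exactly one tableau has $d_1=0$, namely $3^k$ or $21\,3^{k-1}$. The other tableaux have first row $1^\delta2^p3^{k-e}$, where $\delta\in\{0,1\}$ and $e=\delta+p\ge1$. In the shape $(k,1)$ their second row is $3$. They have $d_1=e$, and $\B_1$ exchanges the two tableaux with the same $e$.

We have $\ph_2=p$ in the shape $(k)$, and $\ph_2=(p-1)_+$ in the shape $(k,1)$. Hence $\B_2$ lowers $d_1$ on one of these two tableaux. On the other it raises $d_1$ if $e<k$, and is undefined if $e=k$. So the procedure stops, with $d_1=k$.

For the second claim, all choices made in $\R_i$ are constant on classes, by Lemma~\ref{lem:inv} and Proposition~\ref{prop:compatible}. In types $C,C^\bullet$, the first factor $\N_i\N_{i+1}$ gives $\ph_{2i-1}=\ph_{2i+1}=0$ when $i<\ell$. After it, $\M_{2i-1}\M_{2i}$ is one of the slides in Definition~\ref{df:slides}.
\end{proof}

\begin{prop}\label{prop:sort}
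For every $T\in\mathbf K(\la)$ we have $\tP(T)=H_\la$.
\end{prop}
\begin{proof}
We use induction on $N$, the case $\ell=0$ being clear. If $T$ is empty, or is the full column $N\cdots21$ in type $D$, then $T=H_\la$ and no operator changes it. We exclude these cases, and put $T'=\R_1\cdots\R_\ell T\in\mathbf K(\la)$.

Whenever $\M_j$ is applied within some $\R_i$, with $j+2\le N$, its output is annihilated by $\E_{j+1}$. By (A3), the first row then contains no $j+2$. The operator $\M_j$ changes only the letters $j,j+1,j+2$, and the $\N_i$ keep each letter in its block. So the letters $N,N-1,\dots,3$ leave the first row in turn and do not return. Thus the first row of $T'$ contains only $1$'s and $2$'s. Moreover $\N_1T'=T'$.

We claim that the first row of $T'$ is $2^{\la_1}$, and that $1$ and $2$ occur nowhere else. In types $B,C,C^\bullet$ the lower rows contain no $1$ or $2$, by the definition of a $G$-tableau. The first row contains no $1$, by that definition in type $B$, and because $\ph_1(T')=0$ in types $C,C^\bullet$. In type $D$ with $\la_1\ge2$, the definition forces $T'|_{\{1,2\}}$ to be the row $2^{\la_1}$ or $12^{\la_1-1}$. The second is not fixed by $\N_1$.

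It remains to prove the claim in type $D$ with $\la_1=1$. Call a set of letters \emph{mixed} if the current column contains some of them but not all. On a column, $\B_j$ is defined exactly when $\{j,j+1\}$ is mixed, and it exchanges these two letters. We show by descending induction on $i$ that, if $\{2i-1,\dots,N\}$ is mixed in $T$, then the $i$th block is mixed in $\R_i\cdots\R_\ell T$.

If $\{2i+1,\dots,N\}$ is mixed, the induction hypothesis makes block $i+1$ mixed. So, whether or not this set is mixed, the set of letters on which $\R_i$ acts is mixed just before $\R_i$ is applied. The operator $\M_j$ leaves $\{j+1,j+2\}$ unmixed. Hence $\{2i-1,2i,2i+1\}\cap[N]$ is mixed after $\M_{2i}$, and $\{2i-1,2i\}$ is mixed after $\M_{2i-1}$. For $i=1$ we find that $T'$ contains exactly one of $1,2$. It is $2$, because $\N_1T'=T'$. This proves the claim.

Consequently $T'|_{\{3,\dots,N\}}$ is the tableau formed by the lower rows of $T'$. After subtracting $2$ from its entries, it is a $G$-tableau for $N-2$. The remaining factors of \eqref{eq:P} form the operator $\tP$ for the letters $3,\dots,N$. The induction hypothesis completes the proof.
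\end{proof}

\subsection{The correspondence for words}
For $K\in\mathbf K(\la)$, let $\sigma_K$ be the product of slides that $\tP$ performs on the class of $K$. By Propositions~\ref{prop:compatible} and~\ref{prop:sort},
\begin{equation}\label{eq:sigma}
\text{$\sigma_K$ maps the class of $K$ bijectively onto the class of $H_\la$.}
\end{equation}

\begin{thm}\label{thm:words}
\begin{enumerate}
\item The class of a word $x$ contains exactly one $G$-tableau. We denote it by $\tQ(x)$.
\item Let $X$ be a set of words stable under all $\E_j,\F_j$, and put $X(\la)=\{x\in X\mid x\approx H_\la\}$. Then $x\mapsto(\tP(x),\tQ(x))$ is a bijection
\[
X\longrightarrow\bigsqcup_{\la\in\mathcal P(G)}X(\la)\times\mathbf K(\la),
\]
with inverse $(y,K)\mapsto\sigma_K^{-1}y$.
\item We have $\tP(x)=\tP(y)$ if and only if $x$ and $y$ are connected by slides and their inverses.
\item We have $x\approx H_\la$ for some $\la$ if and only if $\R_ix=x$ for all $i$.
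\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $K\approx K'$ be $G$-tableaux of shapes $\la$ and $\mu$. Then
\[
H_\la=\sigma_KK\approx\sigma_KK'=\tP(K')=H_\mu .
\]
So $\la=\mu$ by Lemma~\ref{lem:H}, and $K=K'$ because $\sigma_K$ is injective.

(2) This follows from (1) and \eqref{eq:sigma}, since $\sigma_K^{\pm1}$ preserves $X$.

(3) We first show that, for a product $\sigma$ of slides and their inverses,
\begin{equation}\label{eq:free}
\sigma x\approx x\quad\Longrightarrow\quad\sigma x=x .
\end{equation}
By (1), $\sigma$ fixes $\tQ(x)$. Suppose that $\sigma y=y$ and $y'\equiv y$. Then $\sigma y'\equiv y'$, so $\sigma y'=y'$ by (A2). Next, $\sigma$ fixes a marked word if and only if it fixes its contraction, by condition (ii) and the injectivity of $\te_0$. So $\sigma$ fixes the whole class, and \eqref{eq:free} follows.

If $x$ and $y$ are connected by slides, then $\tQ(x)$ and $\tQ(y)$ have the same shape $\la$. The words $\tP(x)$ and $\tP(y)$ are connected by slides, and both lie in the class of $H_\la$. By \eqref{eq:free} they are equal. The converse is clear.

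(4) If all $\R_i$ fix $x$, then $x=\tP(x)\approx H_\la$ for some $\la$. For the converse, let $I=\{2i-1,\dots,2i+2\}\cap[N]$. On the alphabet $I$, the operator $\R_i$ is the operator $\tP$ of that alphabet. Indeed, for four letters $\tP=\N_2\R_1\N_2=\R_1$. Also $H_\la|_I$ is a tableau of the form $H_\nu$ for $I$. So $\R_iH_\la=H_\la$ by Proposition~\ref{prop:sort}. If $x\approx H_\la$, then $\R_ix\approx x$, and \eqref{eq:free} gives $\R_ix=x$.
\end{proof}

Thus $\tQ(x)$ is computed by alternating $x\mapsto{\rm tab}(x)$ with contractions. Since $x\approx y$ implies $xw\approx yw$, the letters may also be inserted one at a time.

\begin{thm}\label{thm:order}
Start from a word $x$, and repeatedly apply any $\R_i$ that changes the current word. This process always stops, and it stops at $\tP(x)$.
\end{thm}
\begin{proof}
We claim that $a_i(\R_ix)>a_i(x)$ or $\R_ix=\N_i\N_{i+1}x$. As in the last proof, we may assume that $N\le4$, $i=1$ and $\R_1=\tP$. Let $T=\tQ(x)$ have shape $\la$. By \eqref{eq:free} it suffices to prove the claim for $T$.

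The claim is clear if $T$ is empty or is the full column in type $D$. Otherwise $a_1(\tP T)=\la_1$. The subtableau $T|_{\{1,2\}}$ is either a row of length $a_1(T)$, or the column $21$ in type $D$, for which $a_1(T)=0$. Hence $a_1(T)\le\la_1$. If equality holds, then $T|_{\{1,2\}}$ is the first row of $T$, and the lower rows form a $G$-tableau in at most two letters. Then $\N_1\N_2T=H_\la=\tP T$. This proves the claim.

Let $\nu(x)$ be the number of $k$ with $\N_kx=x$. The operator $\R_i$ does not change $a_k$ for $k<i$. So each step increases $(a_1,\dots,a_\ell,\nu)$ lexicographically. These entries are bounded, so the process stops. It stops at $\tP(x)$ by Theorem~\ref{thm:words}(3),(4).
\end{proof}

\section{RSK correspondence}\label{sec:RSK}

\subsection{The bijection}
The operators $\R_i$ and $\tP$ act on $\mathbf F_\A$ through $w(\U)$. Put $\tQ(\U)=\tQ(w(\U))$, and define
\[
\mathbf T_\A(\la)=\{\U\in\mathbf F_\A\mid\tQ(\U)=H_\la\}.
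\]
By Theorem~\ref{thm:words}(4), the union of these sets is cut out by the local conditions $\R_i\U=\U$. The partition $\la$ is then read from the block degrees, together with the parity of $m_N$ in type $D$, as in Lemma~\ref{lem:H}.

\begin{thm}\label{thm:RSK}
The map \eqref{eq:main} is a bijection, and $\tP(\U)$ has the same content in $\A$ as $\U$.
\end{thm}
\begin{proof}
Fix the content, that is, the lengths of the words $w_a$. The resulting words $w(\U)$ form a set stable under all $\E_j,\F_j$. Apply Theorem~\ref{thm:words}(2) to this set.
\end{proof}

Together with Theorem~\ref{thm:order}, this proves the bijection and part (1) of Theorem~\ref{thm:main}.

\begin{ex}
Let $G={\rm O}_3$ and $\A=\{a<b<c\}$, where only $c$ has degree $1$. Let
\[
U_3=(a,b,c,c),\qquad U_2=(c),\qquad U_1=(a,b).
\]
Then $w(\U)=31\,31\,233$. Contracting the head $(31,31)$ gives $33233$. Hence $\tQ(\U)$ has rows $2333$ and $3$, and $\la=(4,1)$. The operator $\M_1$ applies $\B_2$ and $\B_1$ alternately:
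\begin{gather*}
3131233\to2131233\to2132233\to2132223\\
\to2131223\to2131222\to2132222 .
\end{gather*}
Then $\N_1$ gives $21\,31\,222$. So $\tP(\U)=\big((b),(a,c,c,c),(a,b)\big)$.
\end{ex}

\subsection{Crystals and the spinor model}\label{subsec:crystal}
Let $G$ be of type $B$, $C$ or $D$. Let $\A=\{1<\dots<n<1'<\dots<k'\}$ with $n\ge2$, where the primed letters have degree $1$. The crystal operators of $\mathfrak{gl}_{n|k}$ act on $\mathbf F_\A$ through the first component of \eqref{eq:RSKA} \cite[Remark 2.6]{HK}. Let $\te_0,\tf_0$ act on the head $w_1$, or on $(w_1,w_2)$ in type $D$.

For $k=0$ these are the crystal operators of $\g_\A=\mathfrak{so}_{2n+1}$, $\mathfrak{sp}_{2n}$ or $\mathfrak{so}_{2n}$ used in \cite[Section 3]{K18}. In types $B$ and $D$ the crystal $\mathbf F_{[n]}$ is then the $N$th tensor power of the spin crystal.

\begin{prop}\label{prop:crystal}
The map $\tP$ commutes with these operators, and $\tQ$ is invariant under them. If $k=0$, the nonempty fibres of $\tQ$ are the connected components of $\mathbf F_{[n]}$. In particular $\mathbf T_{[n]}(\la)$ is empty if $\la_1>n$, and otherwise it is the component with highest weight element $H_\la$.
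\end{prop}
\begin{proof}
The operators of $\mathfrak{gl}_{n|k}$ preserve the Knuth class of $w(\U)$ and commute with all $\E_j,\F_j$. The operator $\te_0$ is a contraction. So the first assertion follows from Proposition~\ref{prop:compatible} and Lemma~\ref{lem:R}.

Let $k=0$. An element $\U$ is of highest weight for $\mathfrak{gl}_n$ exactly when $w_1,\dots,w_n$ are the columns of a tableau. So the highest weight elements for $\g_\A$ are the $G$-tableaux with at most $n$ columns. Every element can be raised to one of them, and $\tQ$ separates them.
\end{proof}

Regard Kwon's spinor model for $\la$ as a subset of $\mathbf F_\A$. We use two of its properties, from \cite[Sections 6, 7]{K15} and \cite[Sections 3, 4]{K16}.
\begin{itemize}
\item For $\A=[n]$ with $n$ large, it is a connected component of $\mathbf F_{[n]}$, and its highest weight element $H$ has shape $\la$.
\item For any $\A$, membership is a condition on the second component of \eqref{eq:RSKA}, and this condition does not depend on $\A$.
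\end{itemize}

\begin{cor}\label{cor:spinor}
For every $\A$, the spinor model is $\{\U\mid\tQ(\U)=H\}$, and $\sigma_H$ maps it bijectively onto $\mathbf T_\A(\la)$. Hence $\U\mapsto(\sigma_H^{-1}\tP(\U),\tQ(\U))$ is a bijection of the form \eqref{eq:main} with the spinor model in place of $\mathbf T_\A(\la)$.
\end{cor}
\begin{proof}
Given $\U$, choose $\U'\in\mathbf F_{[n]}$, with $n$ large, having the same second component in \eqref{eq:RSKA}. Then $\tQ(\U')=\tQ(\U)$. Now apply the two properties, Proposition~\ref{prop:crystal} and \eqref{eq:sigma}.
\end{proof}

This proves Theorem~\ref{thm:main}(3). The factor $\sigma_H$ is needed only because different orders of the blocks are in use. For the symplectic model of \cite[Definition 3.2]{HK} we have $H=H_\la$, so that model equals $\mathbf T_\A(\la)$.

The new model in type $C^\bullet$ also has a simple description.

\begin{cor}\label{cor:osp}
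In type $C^\bullet$, we have $\U\in\mathbf T_\A(\la)$ if and only if both of the following hold.
\begin{enumerate}
\item $(U_{2\ell},\dots,U_1)$ lies in the symplectic spinor model for $\la$.
\item The row $U_N$ is empty, or $U_{2\ell}$ is nonempty and appending its bottom entry to $U_N$ gives a semistandard row.
\end{enumerate}
\end{cor}
\begin{proof}
The operators $\R_i$ with $i<\ell$ are those of type $C$. The operator $\R_\ell$ fixes $\U$ exactly when $\ph_{2\ell-1}=0$ and $\E_{2\ell}\U=\mathbf 0$. The last equation is condition (2). Now use Theorem~\ref{thm:words}(4).
\end{proof}

\subsection{The symplectic case}
Let $G={\rm Sp}_{2\ell}$, and identify King's letters $i,\bar i$ with $2i-1,2i$. Let $\rho$ be the involution of $\mathbf F_\A$ that reverses every $\E_{2i-1}$-string, for $1\le i\le\ell$.

\begin{prop}\label{prop:HK}
For every word $x$, the tableau $\tQ(x)$ is the Berele insertion tableau of $x$. The bijection of \cite[Theorem 7.7]{HK} is $\U\mapsto(\tP(\rho\U),\tQ(\rho\U))$.
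\end{prop}
\begin{proof}
The first assertion is close to the main theorem of \cite{W2}; we give a direct argument. Let $K$ be a King tableau, let $y$ be a letter, and put $T={\rm tab}(Ky)$. If $T$ is a King tableau, it is Berele's output.

Otherwise let $k$ be least such that $2k-1$ bumps $2k$ out of row $k$. The bumping then continues down the first column. So that column is the first column of $K$ with one more letter, and its only uncancelled $-$ comes from block $k$. Berele's rule deletes $2k-1$ and $2k$ from this column and removes the hole by jeu de taquin. Its output is therefore Knuth equivalent to $\te_0T$. In both cases the output is the King tableau in the class of $Ky$, and the first assertion follows by induction on the length.

Both bijections keep the first component of \eqref{eq:RSKA} and are determined by the second. For \cite{HK} this is the passage to the $n$-conjugate in Section 5 there. So we may assume $\A=[n]$. Then both are isomorphisms of $\mathfrak{sp}_{2n}$-crystals, by Proposition~\ref{prop:crystal} and \cite[Remarks 4.8, 7.9]{HK}. It suffices to compare them on a highest weight element $\U$. Both $P$-tableaux are then $H_\la$, where $\la$ is the shape of $\U$.

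We follow the definition of the recording tableau in \cite[Sections 6, 7]{HK}. Since $\U$ is of highest weight, the $i$th strip of the admissible oscillating tableau is the column denoted $T_i^{\tt ad}$ there. It corresponds to the pair $\E^{\max}(U_{2i},U_{2i-1})$. Next $\F$ is applied $\ph_{2i-1}(\U)$ times, which gives the $i$th pair of columns of $\rho\U$. Finally, Lee's bijection \cite[Theorem 6.6]{HK} puts $i$ or $\bar i$ in the $a$th column from the left exactly when $a$ lies in the right or the left member of this pair, respectively.

So the $a$th column of their King tableau is the word $w_a$ of $\rho\U$. Since $\rho\U$ is of highest weight, this tableau is $\tQ(\rho\U)$.
\end{proof}

This proves Theorem~\ref{thm:main}(4).

\subsection{Cauchy type identity}
The \emph{$G$-weight} of a word is $\omega=\omega_1\cdots\omega_\ell$, where
\[
\omega_i=\begin{cases}
z_i^{\ep_{2i-1}+1/2}+z_i^{-\ep_{2i-1}-1/2}&\text{in type }B,\\
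z_i^{\ph_{2i-1}-\ep_{2i-1}}&\text{in types }C,C^\bullet,\\
z_i^{(-1)^{m_{2i-1}}d_{2i-1}}&\text{in type }D.
\end{cases}
\]
In type $B$, the $2^\ell$ monomials of $\omega$ account for the spin module. By Lemma~\ref{lem:inv}, $\omega(w(\U))=\omega(\tQ(\U))$. So \eqref{eq:main} preserves both the $G$-weight and the monomial $\mathbf x^\U$ that records the content in $\A$. Put
\[
S_\la(\mathbf x)=\sum_{\U\in\mathbf T_\A(\la)}\mathbf x^\U,\qquad\chi_\la(\mathbf z)=\sum_{K\in\mathbf K(\la)}\omega(K).
\]
Let $\Delta=\prod_i(z_i^{1/2}+z_i^{-1/2})$ in type $B$, and $\Delta=1$ otherwise. Let $\Pi=1$ if $N$ is even. If $N$ is odd, let
\[
\Pi=\frac{\prod_{a\in\A_0}(1+x_a)}{\prod_{a\in\A_1}(1-x_a)}\quad\text{in types }B,D,\qquad
\Pi=\frac{\prod_{a\in\A_1}(1+x_a)}{\prod_{a\in\A_0}(1-x_a)}\quad\text{in type }C^\bullet .
\]

\begin{thm}\label{thm:Cauchy}
We have
\begin{equation}\label{eq:Cauchy}
\Delta\,\Pi\prod_{i=1}^\ell\frac{\prod_{a\in\A_0}(1+x_az_i)(1+x_az_i^{-1})}{\prod_{a\in\A_1}(1-x_az_i)(1-x_az_i^{-1})}
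=\sum_{\la\in\mathcal P(G)}S_\la(\mathbf x)\,\chi_\la(\mathbf z).
\end{equation}
Moreover $\chi_\la={\rm ch}\,V_G(\la)$ and $S_\la={\rm ch}\,M_\A(\la)$.
\end{thm}
\begin{proof}
The left side is ${\rm ch}\,\mathscr F_\A=\Delta\sum_\U\mathbf x^\U\prod_iz_i^{m_{2i-1}-m_{2i}}$. The set $\mathbf F_\A$ is a disjoint union of products of strings for $\E_1,\E_3,\dots,\E_{2\ell-1}$. On a string with $e+1$ elements, the sum of $z_i^{m_{2i-1}-m_{2i}}$ is
\[
z_i^e+z_i^{e-2}+\dots+z_i^{-e}.
\]
The sum of $\omega_i$ is the same, multiplied in type $B$ by $z_i^{1/2}+z_i^{-1/2}$. In type $D$ this holds because the elements with $\ph=2k$ and $\ph=2k+1$ have $d=e-2k$ and opposite parities of $m_{2i-1}$.

The monomials on a string are distinct, so they match in a unique way. Composing this matching with \eqref{eq:main} proves \eqref{eq:Cauchy} bijectively.

The equality $\chi_\la={\rm ch}\,V_G(\la)$ is King's formula \cite{Ki} in type $C$. In type $C^\bullet$, $\chi_\la$ is the irreducible ${\rm SO}_{2\ell+1}$-character of highest weight $\la$ \cite{Su}. This is also the character of the irreducible $\mathfrak{osp}_{1|2\ell}$-module of highest weight $\la$ \cite{RS}.

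In types $B$ and $D$, take $\A=[n]$ with $n$ large. By Howe duality \cite{Ha,Ho}, $M_{[n]}(\la)$ is zero for $\la_1>n$. Otherwise it is the irreducible $\g_\A$-module whose highest weight vector has content $\la'$. By Proposition~\ref{prop:crystal}, its character is $S_\la$. The nonzero $S_\la$ are linearly independent. Comparing \eqref{eq:Cauchy} with \eqref{eq:howe} gives $\chi_\la={\rm ch}\,V_G(\la)$.

Now let $\A$ be arbitrary. Outside type $D$ the $\chi_\la$ are linearly independent, so the same comparison gives $S_\la={\rm ch}\,M_\A(\la)$. In type $D$, both $S_\la$ and ${\rm ch}\,M_\A(\la)$ expand in the super Schur functions $s_{\mu'}(\mathbf x)$ with coefficients that do not depend on $\A$. For $S_\la$ this follows from \eqref{eq:RSKA}, and for $M_\A(\la)$ from the Howe duality of type $A$. The two expansions agree for $\A=[n]$ and all large $n$, hence for every $\A$.
\end{proof}

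This proves part (2) and completes the proof of Theorem~\ref{thm:main}.

We end with the restriction rule in type $C^\bullet$. The corresponding rules for the classical groups are in \cite{K18}.

\begin{cor}
Let $L(\mu)$ be the irreducible polynomial $\mathfrak{gl}_{2\ell|1}$-module indexed by $\mu$. The multiplicity of the $\mathfrak{osp}_{1|2\ell}$-module $V_G(\la)$ in $L(\mu)$ is the number of $T\in SST_{[N]}(\mu)$ such that $\R_iT=T$ and $\ep_{2i-1}(T)=\la_i$ for all $1\le i\le\ell$.
\end{cor}
\begin{proof}
The set $SST_{[N]}(\mu)$ gives the character of $L(\mu)$ \cite{BKK}. Apply Theorem~\ref{thm:words}(2),(4) to this set and compare characters.
\end{proof}

\end{document}
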